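# Sum Rules for 6D SUSY RG Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coefficient $\hat b$ of the 4-dilaton 4-derivative interaction as a function on the moduli space of a 6D conformal field theory (CFT). Conformal symmetry expresses its gradient and Hessian through forward scattering amplitudes. In a superconformal field theory (SCFT), we show that $\hat b$ determines every 4-derivative interaction of the Higgs branch moduli. On a mixed branch, causality makes $f^2\hat b$ a convex function of the vacuum expectation values (VEVs), with $f$ the dilaton decay constant. This gives sum rules for $\hat b_{\rm Higgs}$ and $\hat b_{\rm tensor}$ in terms of one non-negative density. They disprove the conjecture of Heckman, Kundu and Zhang that $\hat b_{\rm Higgs}=0$, including in the gauge theories that motivated it. No assumption about high energy scattering is needed.

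## 1 Introduction

Dilaton scattering is one of the few general probes of renormalization group (RG) flows. In four dimensions the leading dilaton interaction measures the change $\Delta a$ of the Euler anomaly, and its positivity is the $a$-theorem [1]. In six dimensions $\Delta a$ enters only at six derivatives. The leading interaction is instead [2]

$$
\mathcal L\supset \frac{\hat b}{16f^6}\,\phi^2\Box^2\phi^2 . \tag{1.1}
$$

For rank one tensor branch flows this coupling is well understood. Supersymmetry gives $\Delta a=\frac23\hat b^2$ and relates $\hat b$ to the Green-Schwarz couplings [2–5].

Much less is known when hypermultiplets acquire VEVs. Heckman, Kundu and Zhang [6] constructed the effective action of the dilaton and the axions of a broken global symmetry. For a mixed branch flow with tensor scale $f_t$ and Higgs scale $f_H$, they wrote

$$
f^4=f_t^4+f_H^4,\qquad f^2\hat b=f_t^2\,\hat b_{\rm tensor}+2f_tf_H\,\hat b_{\rm mixed}+f_H^2\,\hat b_{\rm Higgs}, \tag{1.2}
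$$

with $\hat b_{\rm mixed}$ an unknown function of $f_H/f_t$ of either sign. Gauge theory power counting led them to conjecture that $\hat b_{\rm Higgs}=0$. The usual dispersion relation gives $\hat b>0$ [2, 5, 7], but they proposed that tensionless strings invalidate it.

Here we settle the conjecture using only low energy physics. The essential step is to keep all moduli in the effective action, including those which are not Goldstone bosons. We assume a local effective action, subluminal propagation, and decoupling of widely separated scales. These are stated as (A1)–(A3) below. Our main result is that there is a density $W(r)\ge0$ such that

$$
f^2\hat b=f_t^2\,\hat b^{\rm IR}_{\rm tensor}+f_H^2\,\hat b^{\rm IR}_{\rm Higgs}+\int_0^\infty dr\,W(r)\max\!\left(f_H^2,\;r f_t^2\right). \tag{1.3}
$$

The coefficient $\hat b^{\rm IR}_{\rm tensor}$ refers to the tensor branch flow performed after the Higgs branch flow, and $\hat b^{\rm IR}_{\rm Higgs}$ to the Higgs branch flow performed after the tensor branch flow. The two limits of (1.3) are the sum rules

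$$
\hat b_{\rm Higgs}-\hat b^{\rm IR}_{\rm Higgs}=\int_0^\infty dr\,W(r),\qquad
\hat b_{\rm tensor}-\hat b^{\rm IR}_{\rm tensor}=\int_0^\infty dr\;r\,W(r). \tag{1.4}
$$

We deduce that $\hat b_{\rm mixed}\le0$, and that $\hat b_{\rm Higgs}>0$ for every flow which Higgses a tensor branch gauge theory. We also obtain an explicit lower bound on $\hat b_{\rm Higgs}$ for an infinite family of E-string flows.

Two further results extend the effective theory of [6]. On a Higgs branch, all 4-derivative interactions of the moduli are fourth derivatives of $f^2\hat b$. In particular the axion couplings left free in [6] are fixed. We also find the correction to the 6-derivative dilaton amplitude caused by non-Goldstone moduli.

Several of the methods have precedents. Deriving differential equations for couplings from the list of supersymmetric contact terms is the strategy of [4, 5, 8]. Soft limits are identified with covariant derivatives on field space in [9]. Section 3.2 adapts the construction of a potential from a homothety in superconformal quantum mechanics [10].

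Section 2 develops the effective theory without supersymmetry, and section 3 treats the three kinds of supersymmetric flow. Section 4 gives examples, section 5 returns to the conjecture, and section 6 concludes. A one-loop computation is given in Appendix A.

## 2 The Dilaton-Moduli Effective Theory

Consider a smooth stratum of the moduli space of a 6D CFT, that is, a connected family of vacua with the same infrared theory. We assume:

**(A1) Locality.** Through order $p^4$, amplitudes of the moduli follow from a local effective action which is Weyl invariant when coupled to a background metric.

This is the power counting used in [2, 5, 6]. In six dimensions, loops of 2-derivative vertices first contribute at order $p^6$. So does the exchange of currents, or of scalar operators of dimension at least four, from an interacting infrared sector.

### 2.1 Effective Action for the Moduli

The metric for the moduli $X^i$ is a cone,

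$$
\mathcal L_2=-\tfrac12(\partial\rho)^2-\tfrac12\rho^2\,\gamma_{ab}(\theta)\,\partial\theta^a\cdot\partial\theta^b,\qquad \rho=f^2-\phi . \tag{2.1}
$$

The dilatation vector $D=\rho\,\partial_\rho$ obeys $\nabla_iD^j=\delta_i^j$. The angles $\theta^a$ and the metric $\hat g_{\mu\nu}=\rho\,\eta_{\mu\nu}$ are Weyl invariant.

Since $\hat g$ is conformally flat, the 4-derivative invariants are built from $\hat R_{\mu\nu}$ and derivatives of $\theta$. The leading field equations set $\hat R\propto(\partial\theta)^2$ and set the covariant Laplacian of $\theta$ to zero. All remaining second derivatives of $\theta$ can be integrated by parts, using the contracted Bianchi identity and

$$
2\,\partial^\mu\theta^b\partial^\nu\theta^c\,\nabla_\mu\partial_\nu\theta^a=\partial^\mu\theta^b\nabla_\mu(\partial\theta^a\!\cdot\!\partial\theta^c)+\partial^\mu\theta^c\nabla_\mu(\partial\theta^a\!\cdot\!\partial\theta^b)-\partial^\mu\theta^a\nabla_\mu(\partial\theta^b\!\cdot\!\partial\theta^c). \tag{2.2}
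$$

Three structures remain:

$$
\mathcal L_4=\sqrt{-\hat g}\left[-\tfrac12\hat b(\theta)\hat R_{\mu\nu}\hat R^{\mu\nu}+c_{ab}(\theta)\hat R^{\mu\nu}\partial_\mu\theta^a\partial_\nu\theta^b+d_{abcd}(\theta)(\partial\theta^a\!\cdot\!\partial\theta^b)(\partial\theta^c\!\cdot\!\partial\theta^d)\right]. \tag{2.3}
$$

The first term equals $4\hat b\sqrt\rho\,\Box^2\sqrt\rho$ up to multiples of $\hat b\hat R^2$ and $\hat b\,\hat\Box\hat R$. On shell these only shift $d_{abcd}$.

### 2.2 Amplitudes

The same manipulations remove second derivatives of $\rho$, so that

$$
\mathcal L_4=g_{ijkl}(X)\,(\partial X^i\cdot\partial X^j)(\partial X^k\cdot\partial X^l). \tag{2.4}
$$

In normal coordinates there are no cubic vertices. Label the external scalars by tangent vectors $v_1,\dots,v_4$, and put $s=-(p_1+p_2)^2$, $t=-(p_1+p_4)^2$, $u=-(p_1+p_3)^2$. The amplitude at order $p^4$ is

$$
\mathcal A=-tu\,M(v_1v_2|v_3v_4)-su\,M(v_1v_4|v_2v_3)-st\,M(v_1v_3|v_2v_4), \tag{2.5}
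$$

where

$$
M(v_1v_2|v_3v_4)=2g(v_1,v_3,v_2,v_4)+2g(v_1,v_4,v_2,v_3). \tag{2.6}
$$

The tensor $M$ is symmetric within each pair and under exchange of the pairs, and it determines $g$. The forward amplitude is $s^2M(v_1v_4|v_2v_3)$.

In a background $\partial_\mu X=n_\mu w$, a fluctuation $\pi$ along $v$ acquires the term $M(vv|ww)(n\cdot\partial\pi)^2$. A negative coefficient would make $\pi$ superluminal [7]. We therefore assume:

**(A2) Causality.** $M(vv|ww)\ge0$ for all real $v,w$.

This is the multi-field form of the condition $\hat b\ge0$ imposed in [6]. Equality is allowed.

### 2.3 Conformal Ward Identities

Define a function of degree one on the cone,

$$
\mathcal B=\rho\,\hat b(\theta), \tag{2.7}
$$

whose value in a given vacuum is $f^2\hat b$. We now show that

$$
\begin{aligned}
\mathcal B&=M(DD|DD),\\
\nabla_v\mathcal B&=M(DD|Dv),\\
\nabla_v\nabla_w\mathcal B&=M(DD|vw)-M(Dv|Dw).
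\end{aligned}\tag{2.8}
$$

Here and below, vectors are contracted after all covariant derivatives are taken.

Components along $D$ follow from the first line by homogeneity. By polarization it is then enough to take $v=w=V$, where $V=\partial_\theta$ and $\theta$ is arc length along a geodesic of $\gamma_{ab}$. The cone over this geodesic is flat and totally geodesic, so we may restrict the action to it. Put

$$
\sigma=\log\rho,\qquad x=(\partial\sigma)^2,\qquad y=\partial\sigma\cdot\partial\theta,\qquad z=(\partial\theta)^2 .
$$

The field equations are $\Box\sigma=z-x$ and $\Box\theta=-2y$. Up to a $z^2$ term, the first structure in (2.3) is

$$
4\,\Box(\hat b\sqrt\rho)\,\Box\sqrt\rho=\rho\,(x-2z)\left[\tfrac14\hat b\,(x-2z)+\hat b'y-\hat b''z\right]. \tag{2.9}
$$

For the second structure we use

$$
\hat R_{\mu\nu}=-2\partial_\mu\partial_\nu\sigma+\partial_\mu\sigma\partial_\nu\sigma-\tfrac12(x+z)\eta_{\mu\nu}, \tag{2.10}
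$$

together with $2\,\partial^\mu\theta\,\partial^\nu\theta\,\partial_\mu\partial_\nu\sigma=2\,\partial\theta\cdot\partial y-\partial\sigma\cdot\partial z$. Integrating by parts with $\partial_\mu(\rho\,\partial^\mu\theta)=-\rho y$ and $\partial_\mu(\rho\,\partial^\mu\sigma)=\rho z$ gives

$$
\rho\left[-c\,y^2-\tfrac12c\,xz+c'yz-\tfrac32c\,z^2\right]. \tag{2.11}
$$

The third structure contributes only to $z^2$.

Now substitute $\partial X=D\,\partial\sigma+V\,\partial\theta$ in (2.4), and compare the coefficients of $x^2$, $xy$, $y^2$ and $xz$. Using (2.6), we find

$$
\begin{aligned}
M(DD|DD)&=\rho\,\hat b, & M(DD|DV)&=\rho\,\hat b',\\
M(DD|VV)&=-\rho\,c,\qquad & M(DV|DV)&=-\rho\,(\hat b+\hat b''+c).
\end{aligned}\tag{2.12}
$$

The unknown function $c$ cancels in the difference of the last two entries. Since $\nabla_V\nabla_V\mathcal B=\rho(\hat b+\hat b'')$, this proves (2.8).

### 2.4 The 6-Derivative Dilaton Amplitude

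In this subsection we assume that there are no massless gauge fields. The infrared theory is then a CFT, and it decouples from the dilaton through order $p^6$ [5].

Pure dilaton scattering corresponds to solutions with constant $\theta$ and $\Box\rho=0$. On these solutions the 6-derivative action reduces to that of [2]. The fluctuations $\chi^a=\rho\,\delta\theta^a$ are free at two derivatives, so their loops do not contribute. The only new effect is exchange of $\chi^a$.

From (2.3) and (2.10), the vertex with two on-shell dilatons is

$$
-\frac{2\,\partial_a\hat b}{f^4}\,\chi^a(\partial_\mu\partial_\nu\phi)^2=-\frac{\partial_a\hat b}{2f^4}\,\chi^a\,\Box^2\phi^2 .
$$

The three exchange diagrams sum to $-|\partial\hat b|^2(s^3+t^3+u^3)/f^8=-3|\partial\hat b|^2stu/f^8$. We add this to the amplitude of [2] and use $|\nabla\mathcal B|^2=\hat b^2+|\partial\hat b|^2$:

$$
\mathcal A(\phi\phi\phi\phi)=\frac{\hat b}{2f^6}(s^2+t^2+u^2)+\frac{9}{2f^8}\left(\Delta a-\frac23|\nabla\mathcal B|^2\right)stu+\cdots . \tag{2.13}
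$$

Axions do not contribute, as found in [6], because $\hat b$ is constant on symmetry orbits. Other moduli, such as the ratio $f_H/f_t$, do contribute.

## 3 6D Supersymmetric Flows

With $\mathcal N=(1,0)$ supersymmetry, a stratum is locally the product of a flat tensor branch and a hyperkähler cone. Let $J_1,J_2,J_3$ be the complex structures of the cone, extended by zero on tensor directions. The vectors $J_aD$ generate $SU(2)_R$. We need two consequences of supersymmetry.

The first is a selection rule. Consider forward scattering of two particles moving in opposite directions along the $x^5$ axis. Four of the supercharges square to $P^0+P^5$. They annihilate one particle and generate a Clifford algebra on the other.

The Clifford module consists of a spin doublet and an R-doublet. One $su(2)$ of supercharge bilinears acts only on the R-doublet. A half-hypermultiplet is one copy of this module, with its scalars in the R-doublet. A tensor multiplet is the module times a further spin doublet, so its scalar lies in the spin doublet part. Hence this $su(2)$ acts on the scalars of one particle through the $J_a$, and leaves the other particle untouched. It commutes with the S-matrix, so

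$$
M(J_av,v'|ww')+M(v,J_av'|ww')=0 . \tag{3.1}
$$

In particular, $M$ vanishes whenever one of its pairs consists of a tensor direction and a hypermultiplet direction.

The second consequence follows from [11]. Every Lorentz invariant supersymmetric deformation of a $(1,0)$ SCFT is either $Q^4\mathcal O$, with $\mathcal O$ a half-BPS scalar, or $Q^8\mathcal O$. For free tensor multiplets and hypermultiplets the first type has two derivatives. Counting dimensions then shows that a 4-derivative interaction of $n$ fields has the form

$$
Q^8K_n,\qquad K_n\ \text{a polynomial of degree } n\ \text{in the scalars}. \tag{3.2}
$$

This applies to our 4-point and 5-point amplitudes at order $p^4$. They have no poles, since two moduli multiplets have no 3-point amplitude with another massless field.

### 3.1 Tensor Branch Flows

The supercharges do not act on the index labelling tensor multiplets. By (3.2), $M$ is therefore totally symmetric on tensor directions. Equation (2.8) then says that $\mathcal B$ has vanishing Hessian along the tensor branch. Thus $\mathcal B=\mathbf b\cdot\mathbf t$, where $\mathbf t$ denotes the canonically normalized VEVs and $\mathbf b$ is constant on the stratum.

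A single tensor multiplet has no R-symmetric 6-derivative contact term [5]. Without gauge fields, (2.13) therefore gives

$$
\hat b=\frac{\mathbf b\cdot\mathbf t}{|\mathbf t|},\qquad \Delta a=\frac23|\mathbf b|^2\ge\frac23\hat b^2 . \tag{3.3}
$$

This agrees with the sum of squares obtained from anomaly matching in [5], and so checks the new term in (2.13).

### 3.2 Higgs Branch Flows

Set $J_0=1$, and define the Laplacian along the quaternionic line through $v$,

$$
\Delta_v=\sum_{a=0}^3\nabla_{J_av}\nabla_{J_av}. \tag{3.4}
$$

We claim that on any Higgs branch stratum

$$
\boxed{\;M(vv|ww)=-\tfrac13\,\Delta_v\Delta_w\mathcal B\;} \tag{3.5}
$$

so that the function $\hat b$ determines the whole of (2.4).

Write a tangent index as $\alpha i$, where $i=1,2$ is the doublet index of the $J_a$. By (3.1),

$$
M_{\alpha i,\beta j|\gamma k,\delta l}=\epsilon_{ij}\epsilon_{kl}\,C_{\alpha\beta|\gamma\delta},
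$$

with $C$ antisymmetric in each pair. The supercharges do not act on $\alpha$. The only such tensor that (3.2) can produce is therefore a multiple of $\partial_{\alpha\beta}\partial_{\gamma\delta}K_4$, where $\partial_{\alpha\beta}=\epsilon^{ij}\partial_{\alpha i}\partial_{\beta j}$.

The 5-point amplitude comes from the vertex $X^m\nabla_mg_{ijkl}$. Setting one momentum to zero gives (2.5) with $M$ replaced by $\nabla M$. The same limit of $Q^8K_5$ differentiates $K_5$. Hence $\nabla C$ is a multiple of the gradient of $\partial_{\alpha\beta}\partial_{\gamma\delta}K_5$. Three doublet indices cannot be antisymmetrized, so

$$
C_{\alpha[\beta|\gamma\delta]}=0,\qquad \nabla_{\alpha i}C_{\beta\gamma|\delta\varepsilon}+\text{cyclic}(\alpha\beta\gamma)=0 . \tag{3.6}
$$

Next we use scale and R-symmetry. Dimensional analysis gives $\nabla_DM=-3M$. The Lie derivative of $M$ along $J_aD$ vanishes, and by (3.1) it equals $\nabla_{J_aD}M$. In terms of $L^i{}_j=D^{\alpha i}\nabla_{\alpha j}$, these statements read

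$$
L^i{}_jC=-\tfrac32\,\delta^i_j\,C . \tag{3.7}
$$

Regard an antisymmetric pair of indices as a 2-form in anticommuting variables $e^\alpha$. Define $d_j=e^\alpha\nabla_{\alpha j}$ and $\iota^i=D^{\alpha i}\,\partial/\partial e^\alpha$. Since $\nabla D$ is the identity,

$$
\{d_j,\iota^i\}=L^i{}_j+\delta^i_j\deg .
$$

Suppose that a 2-form $N$, possibly with further indices, obeys $d_jN=0$ and $L^i{}_jN=k\,\delta^i_jN$. Then $d_j\iota^1N=(k+2)\delta^1_jN$. Also $L^2{}_2\,\iota^1N=k\,\iota^1N$, so $d_2\iota^2\iota^1N=(k+1)\iota^1N$. Applying $d_1$ gives

$$
d_1d_2\,\iota^2\iota^1N=(k+1)(k+2)\,N . \tag{3.8}
$$

The hyperkähler curvature $[\nabla_{\alpha i},\nabla_{\beta j}]$ is symmetric in $\alpha\beta$. Thus $d_1d_2$ is the operator (3.4) up to normalization.

We apply (3.8) twice. On the first pair of $C$ we have $k=-\frac32$. This expresses $M$ through the tensor

$$
m(w,w')=M(DD|ww'),
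$$

which corresponds to $\iota^2\iota^1C$. As a 2-form in the second pair, $\iota^2\iota^1C$ has $k=-\frac12$. It is also closed: derivatives of $D$ drop out by the first identity in (3.6), and derivatives of $C$ by the second. So (3.8) expresses $m$ through $m(D,D)=\mathcal B$. In both steps $(k+1)(k+2)\neq0$, and we obtain

$$
M(vv|ww)=-(\Delta_vm)(w,w),\qquad m(w,w)=\tfrac13\Delta_w\mathcal B . \tag{3.9}
$$

The two constants are universal. We have read them off from one flat hypermultiplet, where $\mathcal B$, $m$ and $M$ are $\hat b\rho$, $\hat b/\rho$ and $\hat b/\rho^3$, while $\Delta\rho=3/\rho$ and $\Delta\rho^{-1}=-\rho^{-3}$. This proves (3.5).

The dilaton and the three R-symmetry axions $\xi_a$ always span such a flat hypermultiplet. With $Y=(\phi,\xi_a)$, their quartic interaction is

$$
\frac{\hat b}{16f^6}\left[2\,(Y_IY_J)\,\Box^2(Y_IY_J)-Y^2\,\Box^2Y^2\right]. \tag{3.10}
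$$

In the notation of Appendix A of [6], this means

$$
B_0=0,\qquad B_1=-\frac{\hat b}{16},\qquad B_2=\frac{\hat b}{8},\qquad \tilde B_1=\frac{\hat b}{4},\qquad \tilde B_2=-\frac{\hat b}{8}. \tag{3.11}
$$

### 3.3 Mixed Branch Flows

Fix a ray in the tensor branch and a compatible ray in the Higgs branch. Let $T=f_t^2$ and $H=f_H^2$ be the distances along them, with unit tangents $e_T$ and $e_H$. They span a flat, totally geodesic quadrant on which $D=Te_T+He_H$. By (3.1), only three components of $M$ survive there:

$$
M_{TT}=M(e_Te_T|e_Te_T),\qquad M_{TH}=M(e_Te_T|e_He_H),\qquad M_{HH}=M(e_He_H|e_He_H).
$$

Our last assumption concerns the edges of the quadrant.

**(A3) Decoupling.** The region $T,H>0$ lies in one smooth stratum. The smaller VEV has no effect on the flow triggered by the larger one in the limit of a large hierarchy:

$$
\lim_{H\to0}\mathcal B=\hat b_{\rm tensor}\,T,\qquad \lim_{T\to0}\mathcal B=\hat b_{\rm Higgs}\,H. \tag{3.12}
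$$

In the same limit, the smaller VEV triggers a flow of the intermediate fixed point:

$$
\lim_{H\to\infty}T^3M_{TT}=\hat b^{\rm IR}_{\rm tensor},\qquad \lim_{T\to\infty}H^3M_{HH}=\hat b^{\rm IR}_{\rm Higgs}. \tag{3.13}
$$

Smoothness and (3.12) are also assumed in [6]. Equation (3.13) is only needed to identify two integration constants. They vanish when the intermediate theory is free.

#### 3.3.1 Convexity

On the quadrant, the identities (2.8) become

$$
\partial_H\mathcal B=H^3M_{HH}+HT^2M_{TH},\qquad
\partial_T\mathcal B=T^3M_{TT}+TH^2M_{TH},\qquad
\partial_H^2\mathcal B=T^2M_{TH}. \tag{3.14}
$$

In the last equation $H^2M_{HH}$ has cancelled between the two terms of the Hessian. Define

$$
r=\frac HT,\qquad \mathcal B=T\,F(r),\qquad W(r)=T^3M_{TH}.
$$

Then (3.14) reads

$$
F'=H^3M_{HH}+rW,\qquad F-rF'=T^3M_{TT}+r^2W,\qquad F''=W . \tag{3.15}
$$

By (A2), every term on the right is non-negative. So $F$ is increasing and convex. Its second derivative is the forward amplitude for scattering the tensor scalar off the radial Higgs scalar.

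#### 3.3.2 Sum Rules

The function $F'$ is non-negative and non-decreasing, so $W$ is integrable at $r=0$. By (3.13) and (3.15), $rW$ has a limit there, and integrability forces that limit to be zero. Thus $F'(0)=\hat b^{\rm IR}_{\rm Higgs}$. At the other end, (3.12) gives $F'(\infty)=\lim F/r=\hat b_{\rm Higgs}$.

Similarly, $F-rF'$ is non-negative and has derivative $-rW$. Hence $rW$ is integrable at infinity, and the limit of $r^2W$ is zero. So $F-rF'$ decreases from $\hat b_{\rm tensor}$ to $\hat b^{\rm IR}_{\rm tensor}$.

Integrating the derivatives of these two functions gives

$$
\boxed{\;\hat b_{\rm Higgs}-\hat b^{\rm IR}_{\rm Higgs}=\int_0^\infty dr\,W,\qquad \hat b_{\rm tensor}-\hat b^{\rm IR}_{\rm tensor}=\int_0^\infty dr\;r\,W\;} \tag{3.16}
$$

Inserting the corresponding partial integrals in $\mathcal B=HF'+T(F-rF')$ yields (1.3). In particular,

$$
\hat b_{\rm Higgs}\ge\hat b^{\rm IR}_{\rm Higgs},\qquad \hat b_{\rm tensor}\ge\hat b^{\rm IR}_{\rm tensor}, \tag{3.17}
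$$

and one inequality is strict if and only if the other is.

#### 3.3.3 The Mixed Contribution

Comparing (1.3) with (1.2), we find

$$
2f_tf_H\,\hat b_{\rm mixed}=-\int_0^\infty dr\,W(r)\min\!\left(f_H^2,\;rf_t^2\right)\le0 . \tag{3.18}
$$

The case $\hat b_{\rm mixed}>0$ considered in [6] is therefore excluded. If $\hat b_{\rm mixed}$ vanishes at one finite nonzero value of $f_H/f_t$, then $W\equiv0$, and neither flow changes the coupling of the other. We also obtain the two-sided bound

$$
\max\!\left(f_t^2\,\hat b_{\rm tensor},\;f_H^2\,\hat b_{\rm Higgs}\right)\le f^2\hat b\le f_t^2\,\hat b_{\rm tensor}+f_H^2\,\hat b_{\rm Higgs}. \tag{3.19}
$$

## 4 6D SCFT Examples

We begin with a check. Split the $A_{N-1}$ $(2,0)$ theory into stacks of $N_1$ and $N_2$ M5-branes, with $N=N_1+N_2$. In the normalization of [2], the anomaly computed in [4] changes by

$$
\Delta a=\frac{N^3-N_1^3-N_2^3}{9(4\pi)^3}.
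$$

Equation (3.3) then gives

$$
\hat b_{(2,0)}=\sqrt{\frac{NN_1N_2}{128\pi^3}} . \tag{4.1}
$$

The $SO(5)$ R-symmetry rotates $T$ into $H$, so $F=\hat b_{(2,0)}\sqrt{1+r^2}$ and $W=\hat b_{(2,0)}(1+r^2)^{-3/2}$. Both integrals in (3.16) equal $\hat b_{(2,0)}$, as they should. Moreover, (3.15) gives $M_{TT}=M_{TH}=M_{HH}$, which is the quartic interaction of the Nambu-Goto action.

Consider next the rank $N$ E-string theory, describing $N$ M5-branes on an $E_8$ wall. Let the Higgs VEV separate the branes along the wall into stacks of $N_1$ and $N_2$. Let the tensor VEV move all $N$ branes off the wall together. After the tensor branch flow, the interacting sector is the $A_{N-1}$ $(2,0)$ theory, so $\hat b^{\rm IR}_{\rm Higgs}$ is given by (4.1). The Higgs branch flow to the E-string theories of ranks $N_1$ and $N_2$ therefore obeys

$$
\hat b_{\rm Higgs}\ge\sqrt{\frac{NN_1N_2}{128\pi^3}} . \tag{4.2}
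$$

This holds at finite $N$, in theories with only $(1,0)$ supersymmetry.

Now take any SCFT whose tensor branch carries a gauge theory, and give a VEV to charged hypermultiplets. The gauge couplings scale as $g^2\propto1/T$. The vector boson masses $m_n$ thus define a constant $\kappa>0$ by

$$
\sum_nm_n^2=32\pi^3\kappa\,\frac{H^2}{T}. \tag{4.3}
$$

For $r\ll1$ the theory is weakly coupled at the scale $m_n$. Appendix A gives

$$
H^3M_{HH}=\kappa\,r+O(r^3), \tag{4.4}
$$

where the error may include logarithms. Convexity and (3.15) now imply, for small $r>0$,

$$
\hat b_{\rm Higgs}=F'(\infty)\;\ge\;F'(r)\;\ge\;H^3M_{HH}\;>\;0 . \tag{4.5}
$$

Thus **every Higgs branch flow that Higgses a tensor branch gauge theory has $\hat b_{\rm Higgs}>0$.** Since $\hat b^{\rm IR}_{\rm Higgs}=0$ here, we also have $W\not\equiv0$, and hence $\hat b_{\rm mixed}<0$.

We can also integrate $F'-rF''=\kappa r+O(r^3)$ to find the leading dependence on the Higgs scale:

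$$
f^2\hat b=f_t^2\,\hat b_{\rm tensor}+\frac\kappa2\,\frac{f_H^4}{f_t^2}\log\frac{f_t^2}{f_H^2}+O\!\left(\frac{f_H^4}{f_t^2}\right). \tag{4.6}
$$

The logarithm is absent from the power series proposed in [6].

The main example of [6] is $\mathfrak{su}(N)$ with $2N$ flavors on a $-2$ curve. There, positivity also follows without any loop computation. By [5], $\hat b_{\rm tensor}$ is a universal linear combination of the Green-Schwarz coefficients of $c_2(R)$ and $p_1$. On a $-2$ curve the second vanishes and the first is proportional to $N$ [13]. The case $N=1$ is the $A_1$ $(2,0)$ theory, so (4.1) fixes $\hat b_{\rm tensor}=N(4\pi)^{-3/2}$. For the flow $\mathfrak{su}(N)\to\mathfrak{su}(N-k)$, the second sum rule becomes

$$
\int_0^\infty dr\;r\,W(r)=\frac{k}{(4\pi)^{3/2}} . \tag{4.7}
$$

So $W$ cannot vanish identically, and the first sum rule again gives $\hat b_{\rm Higgs}>0$.

## 5 Failure of the Conjecture $\hat b_{\rm Higgs}=0$

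Equations (4.2) and (4.5) disprove the conjecture of [6]. The mechanism proposed there, a modified large $s$ behavior, cannot affect this conclusion, because no dispersion relation was used. In the gauge theory examples, (A2) was needed only at $f_t>0$, where the strings have finite tension.

The evidence for the conjecture has a simple interpretation. Reference [6] found that $f^2\hat b$ has no term proportional to $f_H^2$ when $f_H\ll f_t$. This is correct, and it says that $F'(0)=\hat b^{\rm IR}_{\rm Higgs}=0$. The coupling of the pure Higgs branch flow is instead $F'(\infty)$. Convexity prevents the slope from returning to zero once the one-loop term has made it positive.

Positivity also spreads from one Higgs branch vacuum to others. **On a Higgs branch stratum with irreducible holonomy, either $\hat b>0$ everywhere or $M$ vanishes identically.**

To prove this we use the tensor maximum principle of Hamilton [12]. By (A2) and (3.9), $m\ge0$ and $\nabla^2m\le0$. Suppose $\hat b=0$ at some point. Then $m(D,D)=0$ there, so $m$ has a kernel. Let $k$ be the largest dimension of this kernel on the stratum.

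The sum of the lowest $k$ eigenvalues of $m$ is superharmonic. Indeed, parallel transporting a minimizing frame radially from any point gives an upper barrier whose Laplacian is non-positive at that point. The sum is non-negative and attains zero, so it vanishes everywhere. The kernel is thus a smooth subbundle. For any section $w$ of it,

$$
0=\nabla^2\!\left[m(w,w)\right]=(\nabla^2m)(w,w)-2\,m(\nabla_iw,\nabla^iw). \tag{5.1}
$$

Both terms are non-positive, so $\nabla w$ lies in the kernel. The kernel is therefore parallel. Irreducibility gives $m=0$, and (3.9) gives $M=0$.

The sum rules do not apply to a theory with no mixed branch, such as the rank one E-string theory. Its Higgs branch is a cone over a homogeneous space, so $\hat b$ is constant. Using

$$
\Delta_w\rho=\frac{4|w|^2}{\rho}-\frac{1}{\rho^3}\sum_{a=0}^3(D\cdot J_aw)^2
$$

in (3.5), we find for $v,w$ orthogonal to the dilaton hypermultiplet

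$$
M(vv|ww)=\frac{8\hat b}{3f^6}\left[2|v|^2|w|^2+\sum_{a=0}^3(v\cdot J_aw)^2\right]. \tag{5.2}
$$

One number thus controls the 4-derivative scalar amplitudes of all 29 hypermultiplets. Our low energy argument does not show that this number is nonzero. For that one still appeals to a dispersion relation, whose validity without a mass gap is analyzed in [14].

## 6 Conclusions

Keeping all moduli turns $f^2\hat b$ into a function whose derivatives are scattering amplitudes. In a 6D SCFT this function is linear on the tensor branch, and it is a potential for the 4-derivative scalar interactions on the Higgs branch. On a mixed branch it is convex in $f_t^2$ and $f_H^2$. Convexity carries information from a weakly coupled or $(2,0)$ regime to the strongly coupled Higgs branch, and forces $\hat b_{\rm Higgs}>0$ in the examples of section 4.

We have not computed the value of $\hat b_{\rm Higgs}$ in the gauge theory examples. The rescaling $W(r)\to\lambda^2W(\lambda r)$ preserves (4.7) and the positivity of all terms in (3.15), but multiplies $\hat b_{\rm Higgs}$ by $\lambda$. Further dynamical input is therefore needed, and holographic models may supply it.

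The identities (2.8) and (2.13) do not use supersymmetry. It would be interesting to derive their analogues in five dimensions, and to see whether they lead to similar sum rules.

## Appendix A: The One-Loop Coupling

Take the hypermultiplet background $q=H(x)\,q_0$, where $q_0$ is a fixed solution of the D-term equations and $\Box H=0$. The gauge current and the D-terms vanish. No massive field is sourced, so the 2-derivative action gives no tree-level contribution to $M_{HH}$.

Each broken generator gives a multiplet of mass $m(x)\propto H(x)$. It contains a vector $A_\mu$, an eaten scalar $\chi$, three further real scalars, and one 8-component Dirac fermion. All other fluctuations are independent of $H$ at quadratic order. The Lagrangian for $A_\mu$ and $\chi$ is

$$
-\tfrac14F_{\mu\nu}^2-\tfrac12(\partial_\mu\chi-mA_\mu)^2-\chi A^\mu\partial_\mu m .
$$

Add the gauge fixing term $-\frac12(\partial\cdot A-m\chi)^2$ and square the Dirac operator. The Euclidean effective action becomes

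$$
\Gamma=\tfrac12\,{\rm Str}\log\left(-\partial^2+m^2+E\right). \tag{A.1}
$$

For the bosons the only nonzero entries of $E$ are $E_{\chi\mu}=E_{\mu\chi}=2\partial_\mu m$. For the fermion $E=\gamma^\mu\partial_\mu m$. Odd powers of $E$ are traceless. Including the two ghosts, the even powers give

$$
\begin{aligned}
{\rm str}\,1&=6+1+3-2-8=0,\\
{\rm str}\,E(x)E(x')&=(8-8)\,\partial m(x)\cdot\partial m(x')=0,\\
{\rm str}\,E^4&=(32-8)(\partial m)^4 .
\end{aligned}\tag{A.2}
$$

All fields share the propagator $(-\partial^2+m^2)^{-1}$, so the expansion of (A.1) starts at order $E^4$. At four derivatives the Lorentzian Lagrangian is therefore

$$
\mathcal L=3(\partial m)^4\int\frac{d^6p}{(2\pi)^6}\frac1{(p^2+m^2)^4}=\frac{(\partial m)^4}{128\pi^3m^2}. \tag{A.3}
$$

The integral converges. As a check, the same formula in four dimensions gives $(\partial\log m)^4/32\pi^2$. This matches the coefficient $2\Delta a$ of [1], with $16\pi^2\Delta a=\frac5{24}+\frac1{24}$ for one vector multiplet and one hypermultiplet.

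Summing (A.3) over broken generators and using (2.6), we obtain

$$
M_{HH}=\frac{1}{32\pi^3H^4}\sum_nm_n^2=\frac{\kappa}{TH^2}. \tag{A.4}
$$

Higher loops are suppressed by $g^2m_n^2\sim r^2$. Operators generated at the scale $f_t$ are suppressed by $m_n^2/f_t^2\sim r^2$. This establishes (4.4).
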